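# THE ASYMPTOTIC PREDICTIVE LOSS OF A PRIOR VIA FIRST-ORDER EFFICIENCY

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Sweeting, Datta and Ghosh on the contribution of the prior to the $O(n^{-1})$ term of the predictive relative entropy regret. Two priors are joined by a path, along which the regret changes at a rate given by the bias of a posterior mean. That bias is found from first-order efficiency and integration by parts. No higher-order Laplace expansion, Bartlett correction or likelihood cumulant is needed. The associated minimax theorem is also reproved, under fewer hypotheses.

**1. Introduction.** To first order, the relative entropy between a sampling density and a Bayesian marginal density depends on the prior only through its value at the true parameter; see Clarke and Barron [5]. This term cancels when one passes to posterior prediction, so priors must be compared at the next order. Sweeting, Datta and Ghosh [17] make this comparison in their central result, Theorem 5.1, which says that the prior $\pi=e^{\rho}$ enters the next term only through
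$$i^{rs}\rho_r\rho_s+2D_s(i^{rs}\rho_r),$$
where $(i^{rs})$ is the inverse of Fisher's information. Their asymptotic predictive loss function and their examples of minimax priors rest on this formula.

The proof in [17] evaluates four higher-order quantities. These are the Bayesian and frequentist Bartlett corrections, taken from Ghosh and Mukerjee [9], the mean of the log prior at the maximum likelihood estimator, and the mean of the log determinant of the observed information. For a single future observation, the same expression is obtained from higher-order likelihood expansions by Hartigan [11], Komaki [14] and Aslan [2]; see also [12, 13]. George, Liang and Xu [8] give an exact treatment that is special to the normal location model.

In the present paper we work throughout with the difference between two priors, so that the terms common to all priors never appear. This difference is an integral of biases of posterior means. After averaging over the parameter, each bias is an inner product of two estimation errors, both of order $n^{-1/2}$. First-order theory therefore determines it to order $n^{-1}$.

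The individual devices are familiar. Averaging a frequentist quantity against a compactly supported prior is the shrinkage argument of Bickel and Ghosh [3] and Ghosh and Mukerjee [9], who apply it to higher-order posterior expansions. Our integration by parts is the one behind the van Trees inequality; see Gill and Levit [10]. The inner product is an expected posterior covariance, which is the Dirichlet form studied by Eaton [6]. Differentiating a log marginal density along a path is the basis of path sampling [7]. The bias of a posterior mean is also known, by way of higher-order expansions; see, for example, [15]. What we contribute is a combination of these devices that makes the expansions unnecessary.

Section 2 sets out the notation and hypotheses, and Section 3 contains the whole proof of the main theorem. In Section 4 we compare our regularity conditions with those of [17] and show that one of them is redundant in the setting of that paper. The minimax theorem is proved in Section 5, and Section 6 closes with some remarks.

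**2. Predictive regret and its expansion.** Let $X=(X_1,\ldots,X_n)$ and $Y=(X_{n+1},\ldots,X_{n+m})$ consist of independent observations from a density $f(\cdot|\theta)$, where $\theta$ lies in an open set $\Theta\subset\mathcal R^p$. Write $p(x|\theta)$ for the density of $X$ with respect to a $\sigma$-finite measure $\mu$, and put $l(\theta)=n^{-1}\log p(X|\theta)$. Let $i(\theta)$ be Fisher's information per observation, with inverse $(i^{rs})$. We write $D_r=\partial/\partial\theta^r$ and $g_r=D_rg$ for a function $g$ of $\theta$, and we sum over repeated indices.

A prior $\pi$, which may be improper, has marginal density $p^\pi(x)=\int p(x|\theta)\,d\pi(\theta)$ and *prior predictive regret*
$$d_X(\theta,\pi)=E^\theta\log\{p(X|\theta)/p^\pi(X)\}.$$
As in [17], $\Pi_\infty$ is the class of priors with $p^\pi(X)<\infty$ a.s. and $d_X(\theta,\pi)<\infty$ for all $\theta$ and $n$. Its members with twice continuously differentiable densities, again denoted by $\pi$, form the class $C$. Jeffreys' prior $\pi^J=|i|^{1/2}$ is assumed to belong to $C$.

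The *posterior predictive regret* and *predictive loss* are
$$d_{Y|X}(\theta,\pi)=E^\theta\log\frac{p(Y|\theta)}{p^\pi(Y|X)}=d_{X,Y}(\theta,\pi)-d_X(\theta,\pi),\tag{2.1}$$
$$L_{Y|X}(\theta,\pi)=d_{Y|X}(\theta,\pi)-d_{Y|X}(\theta,\pi^J).\tag{2.2}$$

The hypothesis of Theorem 5.1 of [17] is that $\pi\in C$ admits an expansion
$$d_X(\theta,\pi)=\frac p2\log\Big(\frac n{2\pi e}\Big)+\log\frac{|i(\theta)|^{1/2}}{\pi(\theta)}-\frac{D(\theta,\pi)}{2n}-r_n(\theta,\pi).\tag{2.3}$$
Here $2\pi e$ is the numerical constant, $D(\theta,\pi)$ is continuous in $\theta$, and one of the following holds uniformly on compact sets:

R1. $r_n=o(n^{-1})$;

R2. $r_n=O(n^{-2})$;

R3. $r_n=F(\theta,\pi)n^{-2}+o(n^{-2})$, with $F$ continuous in $\theta$.

Each of these implies R1. Note that (2.3) requires $\pi$ to be positive.

From the background regularity assumed in [17] we retain only the following.

C1. The density $f(x|\theta)$ is positive and continuously differentiable in $\theta$. The score has mean zero, and its covariance matrix $i(\theta)$ is positive definite and continuously differentiable.

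C2. Some estimator $\hat\theta$, for instance that of maximum likelihood, is first-order efficient. That is, $\hat\theta=\theta+i^{-1}(\theta)l'(\theta)+o_p(n^{-1/2})$ under each $\theta$, and $nE^\theta|\hat\theta-\theta|^2\to\operatorname{tr}i^{-1}(\theta)$ uniformly on compact sets.

C3. Nonlocal posterior mass is negligible. That is, for each closed ball $K\subset\Theta$ and each compact subset $K_0$ of its interior, the posterior probability $\pi(K|X)$ satisfies
$$\int_{K_0}E^\theta\{-\log\pi(K|X)\}\,d\theta=o(n^{-1}).$$

We show in Section 4 that C3 holds automatically when R1 holds for all positive priors in $C$, as it is taken to do in [17].

**3. Derivation of the contribution of the prior.** The following is Theorem 5.1 of [17].

THEOREM 3.1. *Assume* C1 *and* C2. *For every $\pi\in C$ that satisfies* C3 *and one of* R1–R3,
$$D(\theta,\pi)=A(\theta,\pi)+M(\theta),\qquad A(\theta,\pi)=i^{rs}\rho_r\rho_s+2D_s(i^{rs}\rho_r),$$
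*where $\rho=\log\pi$ and $M$ does not depend on $\pi$.*

The proof uses one lemma. Fix a closed ball $K\subset\Theta$ and a smooth probability density $\tau$ with support in the interior of $K$.

LEMMA 3.1. *Assume* C1 *and* C2. *Let $\pi=e^\rho$ be positive and twice continuously differentiable on $\Theta$, and let $g$ be twice continuously differentiable with compact support in $\mathcal R^p$. Let $\bar g(X)$ be the posterior mean of $g(\theta)$ under the restriction of $\pi$ to $K$. Then*
$$b_n\equiv n\int E^\theta\{\bar g(X)-g(\theta)\}\,\tau\,d\theta\to\int\{D_s(i^{rs}g_r)+i^{rs}g_r\rho_s\}\,\tau\,d\theta.\tag{3.1}$$
*Moreover, with $\operatorname{Lip}$ denoting the Lipschitz constant,*
$$|b_n|\le\operatorname{Lip}(g)\operatorname{Lip}(\tau/\pi)\int_K nE^\theta|\hat\theta-\theta|^2\,\pi\,d\theta.\tag{3.2}$$

PROOF. Let $\langle V,V'\rangle=\int_KE^\theta(VV')\,\pi\,d\theta$, with norm $\|\cdot\|$. Put $W=\bar g(X)-g(\theta)$ and $\phi=\tau/\pi$, extended by zero to $\mathcal R^p$. Since $\bar g(X)$ is the orthogonal projection of $g(\theta)$ on the functions of $X$, we have
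$$\|W\|\le\|g(\hat\theta)-g(\theta)\|=O(n^{-1/2})$$
and
$$b_n=n\langle W,\phi(\theta)\rangle=-n\langle W,\phi(\hat\theta)-\phi(\theta)\rangle.\tag{3.3}$$
The Cauchy–Schwarz inequality now gives (3.2).

Next put $v^r=i^{rs}\phi_s$. The delta method holds in mean square:
$$\Delta\equiv\phi(\hat\theta)-\phi(\theta)-v^rl_r\quad\text{satisfies}\quad\|\Delta\|=o(n^{-1/2}).\tag{3.4}$$
Indeed, $n\Delta^2\to0$ in probability under each $\theta$ by C2, and $n\Delta^2$ is at most a constant times $n|\hat\theta-\theta|^2+n|l'|^2$. Each of these two nonnegative terms converges in distribution, with its mean converging to that of the limit, and so is uniformly integrable ([4], Theorem 3.6). Hence $nE^\theta\Delta^2\to0$, boundedly on $K$, which is (3.4).

Finally, $v$ vanishes near the boundary of $K$, so integration by parts in $\theta$ gives the exact identity
$$\begin{aligned}\big\langle W,\;nv^rl_r+\pi^{-1}D_r(\pi v^r)\big\rangle&=\int\!\!\int_K\{\bar g(x)-g(\theta)\}\,D_r\{\pi v^rp(x|\theta)\}\,d\theta\,d\mu(x)\\&=\int\pi v^rg_r\,d\theta.\end{aligned}\tag{3.5}$$
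The bounded term $\pi^{-1}D_r(\pi v^r)$ contributes $O(n^{-1/2})$ to the left-hand side. From (3.3)–(3.5) we therefore obtain
$$b_n\to-\int\pi i^{rs}g_r\phi_s\,d\theta=\int\phi\,D_s(\pi i^{rs}g_r)\,d\theta,$$
and this is (3.1). □

PROOF OF THEOREM 3.1. Let $\pi_0$ and $\pi_1$ satisfy the hypotheses. Choose $g$ as in the lemma and equal to $\log(\pi_1/\pi_0)$ on $K$, and let $\rho=\log\pi_0$. For $0\le t\le1$ define
$$q_t(X)=\int_Kp(X|\theta)\,\pi_0(\theta)e^{tg(\theta)}\,d\theta.$$
Then $q_j(X)=p^{\pi_j}(X)\,\pi_j(K|X)$ for $j=0,1$. Subtracting the two expansions (2.3) and using R1 and C3, we find that
$$\frac12\int\{D(\theta,\pi_1)-D(\theta,\pi_0)\}\,\tau\,d\theta=\lim_{n\to\infty}n\int E^\theta\Big\{\log\frac{q_1(X)}{q_0(X)}-g(\theta)\Big\}\,\tau\,d\theta.\tag{3.6}$$

Now $\partial\log q_t(X)/\partial t$ is the posterior mean of $g$ under the restriction of $\pi_0e^{tg}$ to $K$. The expression under the limit in (3.6) is therefore $\int_0^1b_n(t)\,dt$, where $b_n(t)$ is the quantity in Lemma 3.1 for this prior. By (3.2), $b_n(t)$ is bounded uniformly in $t$ and in large $n$. By (3.1) and bounded convergence, the limit in (3.6) equals
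$$\int\big\{D_s(i^{rs}g_r)+i^{rs}g_r(\rho_s+\tfrac12g_s)\big\}\,\tau\,d\theta=\frac12\int\{A(\theta,\pi_1)-A(\theta,\pi_0)\}\,\tau\,d\theta.$$
Since $K$ and $\tau$ are arbitrary, and $D$ and $A$ are continuous in $\theta$, the function $D-A$ is the same for $\pi_0$ and $\pi_1$. □

The argument is local. For a prior that vanishes somewhere, it applies on the open set where the prior is positive, provided the hypotheses hold on that set.

We next recover the asymptotic predictive loss, which is Theorem 4.1 and formula (5.12) of [17]. Let $m=m_n\ge1$ and $c_n=2n(n+m)/m$.

COROLLARY 3.1. *Let $\pi$ and $\pi^J$ satisfy the hypotheses of Theorem* 3.1. *Suppose that* (a) $\liminf m_n/n>0$, *or* (b) *both priors satisfy* R2 *and $m_n\to\infty$, or* (c) *both priors satisfy* R3. *Then, uniformly on compact sets,*
$$c_nL_{Y|X}(\theta,\pi)\to A(\theta,\pi)-A(\theta,\pi^J).$$

PROOF. Put $\bar r_n=r_n(\theta,\pi)-r_n(\theta,\pi^J)$. By (2.1)–(2.3) and Theorem 3.1,
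$$c_nL_{Y|X}(\theta,\pi)=A(\theta,\pi)-A(\theta,\pi^J)+c_n(\bar r_n-\bar r_{n+m}).$$
The last term tends to zero because $c_n=O(n)$ in case (a) and $c_n=o(n^2)$ in case (b). In case (c) it does so because $c_n=O(n^2)$ and $c_n\{n^{-2}-(n+m)^{-2}\}\le4/n$. □

EXAMPLE 3.1. Bernoulli model. Take the beta$(a,a)$ prior and $g(\theta)=\theta$ on $(0,1)$. Here $i^{-1}=\theta(1-\theta)$ and $i^{-1}\rho'=(a-1)(1-2\theta)$, so the expression in braces on the right of (3.1) is $a(1-2\theta)$. This agrees with the exact bias $a(1-2\theta)/(n+2a)$ of the unrestricted posterior mean.

**4. Regularity conditions.** Condition C1 asks for one derivative of the loglikelihood, where [17] asks for at least four. Condition C2 keeps only the leading terms of the expansions (5.4), (5.5) and (5.9) assumed there for the maximum likelihood estimator. Condition C3 makes explicit the control of the nonlocal part of the Laplace integral, which [17] assumes without writing it down.

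In [17], R1 is taken to hold throughout $C$, and we now show that this already implies C3. If $\pi\in C$ and $w:\Theta\to(0,1]$ is twice continuously differentiable, then $w\pi\in C$. This follows from Jensen's inequality whenever the relative entropy of $f(\cdot|\theta)$ to nearby members of the family is bounded, as it is in the smooth families of [17].

LEMMA 4.1. *Assume* C1 *and* C2, *and let $\pi\in C$. Suppose that* (2.3) *and* R1 *hold for $w\pi$ for every twice continuously differentiable $w:\Theta\to(0,1]$. Then $\pi$ satisfies* C3.

The proof combines the testing argument of Schwartz [16] with a classical gliding hump construction.

PROOF. Fix $K$ and $K_0$ as in C3. For a bounded function $u\ge0$ on $\Theta$, put
$$Z=\int_Kp(x|\theta)\pi\,d\theta,\qquad N_u=\int_{\Theta\setminus K}p(x|\theta)u\pi\,d\theta,\qquad p_0=\int_{K_0}p(x|\theta)\,d\theta,$$
$$\nu_n(u)=n\int p_0\log(1+N_u/Z)\,d\mu.$$
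We identify sets with their indicators. The functional $\nu_n$ is monotone and subadditive, and $p_0\le\kappa Z$ for a constant $\kappa$. We must show that $\nu_n(1)\to0$.

If $w$ is as in the statement and $w=1$ on $K$, then
$$\nu_n(1)=\nu_n(w)+\delta_n(w),\qquad\delta_n(w)=n\int_{K_0}\{d_X(\theta,w\pi)-d_X(\theta,\pi)\}\,d\theta,$$
and R1 shows that $\delta_n(w)$ has a finite limit. Taking $w\pi$ integrable gives $\nu_n(w)\le\kappa n\int w\pi\,d\theta<\infty$. Hence $\nu_n(1)$ is finite for large $n$.

We first show that $\nu_n(K')\to0$ for every compact $K'$ with $K\subset K'\subset\Theta$. Let $2\eta$ be the distance from $K_0$ to the complement of $K$. By C2 there is a sample size $n_0$ at which $P^\theta(|\hat\theta-\theta|\ge\eta)\le1/4$ for all $\theta\in K'$. Split $X$ into blocks of size $n_0$, and let $G$ be the event that more than half of the block estimates lie within $\eta$ of $K_0$. By Hoeffding's inequality, $\int_{G^c}p_0\,d\mu$ and $\int_GN_{K'}\,d\mu$ are exponentially small. Using $\log(1+z)\le z^{1/2}$, and then the Cauchy–Schwarz inequality on $G$ and on $G^c$, we obtain
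$$\nu_n(K')\le n\kappa^{1/2}\int(p_0N_{K'})^{1/2}\,d\mu\to0.$$

Now suppose that $\nu_n(1)>a>0$ for infinitely many $n$. Starting from $K_1=K$, choose successively integers $n_j\uparrow\infty$, compact sets $K_{j+1}\uparrow\Theta$ with $K_j$ in the interior of $K_{j+1}$, and numbers $\varepsilon_j\in(0,1)$, such that
$$a<\nu_{n_j}(1)<\infty,\qquad\max\{\nu_{n_j}(K_j),\ \nu_{n_j}(\Theta\setminus K_{j+1}),\ \nu_{n_j}(\varepsilon_j)\}<1/j.$$
The first term in the maximum is controlled by the preceding paragraph. The other two are controlled by dominated convergence with $n_j$ fixed.

The set $K$ and the closures of the shells $B_j=K_{j+1}\setminus K_j$, for $j$ even, are disjoint and form a locally finite family. There is therefore a smooth $w:\Theta\to(0,1]$ with $w=1$ on $K$, with $w=1$ on $B_j$ for $j\equiv0\pmod4$, and with $w\le\varepsilon_j$ on $B_j$ for $j\equiv2\pmod4$. For $j\equiv0$, subadditivity gives $0\le\delta_{n_j}(w)\le2/j$. For $j\equiv2$, it gives $\nu_{n_j}(w)\le3/j$, and so $\delta_{n_j}(w)\ge a-3/j$. This contradicts the convergence of $\delta_n(w)$. □

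**5. Minimax and maximin priors.** We turn to Theorem 6.1 of [17]. Fix any sequence $(m_n)$. Let $\Omega_\infty$ be the class of proper priors $\tau$ with $\int d_X(\theta,\pi^J)\,d\tau<\infty$ for all $n$. For $\tau\in\Omega_\infty$ and $\pi\in\Pi_\infty$, define
$$L(\tau,\pi)=\limsup_{n\to\infty}c_n\int L_{Y|X}(\theta,\pi)\,d\tau(\theta).$$
Write $L(\theta,\pi)$ when $\tau$ is degenerate at $\theta$. Under the hypotheses of Corollary 3.1, this equals $A(\theta,\pi)-A(\theta,\pi^J)$. Call $\pi$ an *equalizer* if $L(\theta,\pi)$ is a finite constant.

The *predictive information* in $\tau$ is $\zeta(\tau)=-L(\tau,\tau)$. Let $\Phi$ be the class of $\tau\in\Omega_\infty\cap\Pi_\infty$ with $\zeta(\tau)<\infty$. The class $\Phi^+$ consists of those $\pi\in\Pi_\infty$ for which some sequence $\tau_k\in\Phi$ satisfies
$$L(\tau_k,\pi)=\int L(\theta,\pi)\,d\tau_k(\theta),\qquad L(\tau_k,\pi)+\zeta(\tau_k)\to0.\tag{5.1}$$
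For an equalizer in $\Phi^+$ one sets $\zeta(\pi)=\lim\zeta(\tau_k)$. Lastly, $U$ is the class of $\pi\in\Pi_\infty$ with $\limsup_nc_n\sup_\theta L_{Y|X}(\theta,\pi)<\infty$.

THEOREM 5.1. *If $\pi_0\in\Phi^+\cap U$ is an equalizer, then*
$$\sup_{\tau\in\Phi}L(\tau,\pi_0)=\inf_{\pi\in\Pi_\infty}\sup_{\tau\in\Phi}L(\tau,\pi)\qquad\text{and}\qquad\zeta(\pi_0)=\inf_{\tau\in\Phi}\zeta(\tau).$$

PROOF. Let $L(\theta,\pi_0)=c$ and $\tau\in\Phi$. The integral $\int L_{Y|X}(\theta,\pi)\,d\tau$ exceeds its value at $\pi=\tau$ by the expected relative entropy of $p^\tau(\cdot|X)$ to $p^\pi(\cdot|X)$, which is nonnegative [1]. Hence $-\zeta(\tau)\le L(\tau,\pi)$ for all $\pi\in\Pi_\infty$. Since $\pi_0\in U$, Fatou's lemma for functions bounded above gives $L(\tau,\pi_0)\le c$. Therefore
$$-\inf_\tau\zeta(\tau)\le\inf_\pi\sup_\tau L(\tau,\pi)\le\sup_\tau L(\tau,\pi_0)\le c.$$
By (5.1), $\zeta(\tau_k)\to-c$. Equality thus holds throughout, and $\zeta(\pi_0)=-c$. □

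This is the equalizer argument of [17], with Fatou's lemma in place of an appeal to locally uniform convergence. As a result, the further hypotheses imposed there are not needed: $\pi_0\in C$, one of R1–R3, and the restrictions on $(m_n)$.

**6. Discussion.** The contribution of the prior to the regret is of second order, but the orthogonality in (3.3) turns it into a product of two first-order quantities. This explains why it involves the model only through Fisher's information.

As in the statement of Theorem 5.1 of [17], the existence of the expansion (2.3) is a hypothesis, and $M(\theta)$ is left unspecified. An explicit expression for $M$ can be extracted from the calculations in [17], but not from ours. It cancels from the predictive loss and has no bearing on the choice of prior.
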